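\documentclass[preprint,pra,aps,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}

\begin{document}

\title{Splitting threshold and splitting time of driven second-order solitons in the cubic-quintic nonlinear Schr\"{o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second-order soliton (2-soliton) of the nonlinear Schr\"{o}dinger equation (NLSE) with a small quintic term $\epsilon$ and a near-resonant modulation of the cubic coefficient, of depth $b$. We prove, with radiation taken into account, that its fate is decided by a Lam\'{e} equation. In the instability zones of that equation, a perturbation of size $\delta$, which may be exponentially small, separates the constituents at a time proportional to $b^{-1/2}\ln(\sqrt{b}/\delta)$. The prefactor is given by the Floquet exponent, which has a closed form at exact resonance for $\epsilon=0$. In the stability zones, the 2-soliton stays bound up to times of order $b^{-2/3}$. A self-focusing quintic term creates a threshold for the resonant drive, $b_c\approx10.7|\epsilon|$, and a detuned drive binds the 2-soliton even without the quintic term. We also derive an exact sum rule, which shows that the first-order binding energy due to quintic self-focusing is positive for bound states of any number of solitons.
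\end{abstract}

\pacs{03.75.Lm; 42.65.Tg; 42.81.Dp; 05.45.Yv}
\maketitle

\textbf{Two overlapping NLSE solitons form a breather that no energy barrier holds together. Simulations show that a weak periodic drive breaks it up, and that a very small quintic nonlinearity can greatly delay or hasten the breakup. The breakup time has so far been described by empirical power laws. Here it is derived from the wave equation. The phase of the breather relative to the drive swings like a pendulum, and this swing acts parametrically on the distance between the two solitons. The resulting stability chart tells which drives split the breather, how long the splitting takes, and how much quintic self-focusing prevents it.}

\section{Introduction}

The focusing cubic NLSE has bound states of any number of solitons, with zero binding energy \cite{ZS,SY}. They have been created in optical fibers and in Bose--Einstein condensates \cite{Sysoliatin,Luo}. A periodic variation of the dispersion or of the nonlinearity splits them when it resonates with their shape oscillations \cite{HK,Bauer,Sysoliatin,Konyukhov}. For the modulated nonlinearity, alias nonlinearity management (NLM), this was found numerically by Sakaguchi and Malomed \cite{SM}.

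A quintic term also affects the bound state. In the absence of the drive, the self-defocusing sign splits it \cite{Artigas}. Besley, Miller and Akhmediev \cite{BMA} explained this by a formal multiscale expansion. They obtained Newton's equations for the soliton centers, with a force given by an integral that they studied numerically.

Yanay, Khaykovich and Malomed \cite{YKM} combined the two perturbations. They fitted the simulated splitting time by a power $b^p$ plus a constant. The exponent was $p=-0.462\pm0.022$ without the quintic term, $-0.372$ with a self-defocusing one, and $-1.93$ with a self-focusing one. Their energy estimate gave $p=-1$, and a prediction of the actual exponents was left open.

On the rigorous side, multisolitons of the unperturbed NLSE are stable as a family \cite{CP,KT}, and effective dynamics has been justified for double solitons of the modified Korteweg--de Vries equation in slowly varying potentials \cite{HPZ}. These results do not say whether a driven breather splits.

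In this work we answer that question for the model of Ref.~\cite{YKM} in the limit of weak perturbations. We obtain the threshold and the splitting time, with error estimates for the full equation. We also find the binding energy of an $N$-soliton for every $N$. The pendulum description of an isolated resonance is classical \cite{Chirikov}, and we borrow the B\"{a}cklund coordinates from Ref.~\cite{KT}. The main technical step is to estimate the odd part of the solution relative to its own size. This lets us follow a symmetry-breaking seed that is far smaller than the emitted radiation.

Section II states the results and compares them with published simulations. Section III contains the proofs, and Section IV the conclusions.

\section{Splitting and stabilization of bound solitons}

\subsection{The model and the binding energy}

The equation is
\begin{equation}
i\phi_t=-\tfrac12\phi_{xx}-[1+b\sin(\omega t+\beta)]|\phi|^2\phi+\epsilon|\phi|^4\phi ,
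\label{nls}
\end{equation}
where $b>0$, and $\epsilon<0$ is self-focusing. Let $\rho=|\phi|^2$ be the density and $j=\mathrm{Im}(\phi^*\phi_x)$ the current. The Hamiltonian of the perturbation is
\begin{equation}
H_1=-\frac b2\sin(\omega t+\beta)\int\rho^2dx+\frac\epsilon3\int\rho^3dx .
\label{H1}
\end{equation}
Angular brackets denote time averages.

\medskip\noindent\textbf{Theorem 1.} \textit{Every $N$-soliton solution of the cubic NLSE with distinct amplitudes $\eta_k$, zero velocities, and arbitrary positions and phases satisfies}
\begin{equation}
\Big\langle\int\rho^3dx\Big\rangle=\frac{16}{15}\sum_{k=1}^N\eta_k^5+4\Big\langle\int j^2dx\Big\rangle .
\label{sum}
\end{equation}
\textit{The last term is strictly positive for $N\ge2$.}
\medskip

The sum over $k$ is the contribution of the same solitons placed far apart. To first order in $\epsilon$, the energy needed to separate them is therefore
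\begin{equation}
E_{\rm bind}=-\frac{4\epsilon}{3}\Big\langle\int j^2dx\Big\rangle .
\label{bind}
\end{equation}
It is positive for $\epsilon<0$ and negative for $\epsilon>0$, whatever the number and arrangement of the solitons.

For the 2-soliton generated by $2\sech x$, Eq.~(\ref{bind}) gives $E_{\rm bind}\approx-10.9\,\epsilon$. This corrects the value $47.3\,\epsilon$ of Ref.~\cite{YKM}, whose integral for the quintic energy lacks a factor $9$ in front of $\sin^2\tau$.

\subsection{The driven 2-soliton}

We take the initial condition
\begin{equation}
\phi(x,0)=2\sech x+\delta\,\psi(x),
\label{data}
\end{equation}
with a fixed function $\psi\in H^1(\mathbb R)$. The case of $2A\sech(Ax)$ follows by replacing $t$, $\omega$, $\epsilon$ with $A^2t$, $\omega/A^2$, $A^2\epsilon$.

A field close to a 2-soliton has two Zakharov--Shabat eigenvalues, $(-v_k+i\eta_k)/2$, with $\eta_1\approx3$ and $\eta_2\approx1$. Its norming constants (ratios of the left and right Jost functions) define positions $x_k$ and phases $\theta_k$. For the cubic NLSE,
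\begin{equation}
\dot\eta_k=\dot v_k=0,\qquad \dot x_k=v_k,\qquad \dot\theta_k=(\eta_k^2+v_k^2)/2 .
\label{free}
\end{equation}
Put $X=x_1-x_2$ and $\theta=\theta_1-\theta_2$. For large $|X|$, the distance between the two pulses is $|X|$ plus a constant. The data (\ref{data}) have $v_1-v_2=\delta\,\ell(\psi)+O(\delta^2)$, where $\ell$ is a nonzero real-linear functional. Thus $\ell(\psi)\ne0$ for a generic $\psi$.

The exact 2-soliton with amplitudes $(3,1)$ and zero velocities has the density
\begin{equation}
\rho=\partial_x^2\ln(y+\cos\theta),\qquad y=\tfrac13\left[\cosh4x+4\cosh\left(2x-\tfrac32X\right)\right].
\label{rho}
\end{equation}
Here $x$ is measured from $(3x_1+x_2)/4$, and $\theta=0$ for $2\sech x$. We define
\begin{equation}
R(X)=\int\big(y-\sqrt{y^2-1}\big)dx,\qquad V(X)=\frac{32}{9}\int\frac{y_{xx}\,dx}{(y^2-1)^{3/2}} .
\label{RV}
\end{equation}
Both functions are even and strictly decreasing in $|X|$ (Sec.~III\,B). They determine the positive constants
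\begin{equation}
R_0=R(0)\approx0.362,\qquad \sigma=-\frac{R_{XX}(0)}{3R_0}\approx0.353,\qquad \gamma=-\frac{V_{XX}(0)}{48R_0}\approx1.66 .
\end{equation}
The decimals in this paper are approximate values, obtained by hand quadrature or by the indicated expansion. No proof depends on them.

The slow variables and scaled parameters are
\begin{equation}
\nu=\sqrt{32R_0b},\quad s=\nu t,\quad \chi=\theta-\omega t-\beta+\frac\pi2,\quad \Delta=\frac{4-\omega}{\nu},\quad \kappa=\frac\epsilon b .
\end{equation}
A prime denotes $d/ds$. We show in Sec.~III\,C that, up to controlled errors,
\begin{equation}
\chi''=-\frac{R(X)}{R_0}\sin\chi,\qquad 3X''=-\frac{R_X(X)}{R_0}\cos\chi-\frac{\kappa V_X(X)}{16R_0}.
\label{slow}
\end{equation}
The term with $V$ is the force of Ref.~\cite{BMA}, and the terms with $R$ come from the drive.

At $X=0$ the phase obeys the pendulum equation. Let $\chi_0(s)$ solve $\chi_0''=-\sin\chi_0$ with $\chi_0(0)=\pi/2-\beta$ and $\chi_0'(0)=\Delta$. Small separations then obey
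\begin{equation}
f''=(q+\sigma\cos\chi_0)f,\qquad q=\gamma\epsilon/b ,
\label{lame}
\end{equation}
which is a Lam\'{e} equation. Let $\mathcal T$ be the period of $\cos\chi_0$, and $D$ half the trace of the monodromy matrix. For $|D|>1$ the Floquet exponent is $\Gamma=\mathcal T^{-1}\mathrm{arccosh}|D|$.

\medskip\noindent\textbf{Theorem 2.} \textit{Fix $\beta$, $\Delta$, $\kappa$ and $\psi$, such that $\chi_0$ is neither an equilibrium nor a separatrix. For small $b$ and $0<\delta\le b^{7/12}$, the solution of Eqs.~(\ref{nls}) and (\ref{data}) has the following properties. All constants are independent of $b$ and $\delta$.}

(i) \textit{If $|D|<1$, then $|X(t)|\le C\delta/\sqrt b$ for $0\le t\le c\,b^{-2/3}$. During this time $\phi$ stays within $C(b^{1/3}+\delta/\sqrt b)$, in $H^1$, of the orbit of the unperturbed 2-soliton, up to translations and phase shifts.}

(ii) \textit{Let $|D|>1$, $\ell(\psi)\neq0$ and $\delta\ge\exp(-b^{-1/7})$. Suppose that the decaying Floquet solution of Eq.~(\ref{lame}) does not vanish at $s=0$. Then there is $L_0>0$ such that, for each fixed $L\in(0,L_0]$, the separation $|X|$ first reaches $L$ at the time}
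\begin{equation}
T=\frac{1}{\nu\Gamma}\left[\ln\frac\nu\delta+O(1)\right].
\label{T}
\end{equation}

(iii) \textit{If $\beta=0$, $\omega=4$ and $\epsilon\ge0$, then $D>1$ and the splitting is complete. That is, for $\psi$ and $\delta$ as in} (ii), \textit{Eq.~(\ref{T}) holds for every fixed $L>0$.}
\medskip

The $O(1)$ term depends on $L$. Part (i) describes real binding. Without the drive and the quintic term, a generic seed $\delta=b^{7/12}$ separates the solitons at $t\sim b^{-7/12}$, much earlier than $b^{-2/3}$.

\subsection{Threshold and splitting time at exact resonance}

The setting of Refs.~\cite{SM,YKM} is $\beta=0$, and exact resonance means $\omega=4$. In this case $\cos\chi_0=\cn^2(s+K)$, with modulus $1/\sqrt2$ and $K\approx1.854$. Let $[\lambda_0,\lambda_1]$ be the first spectral band of $-d^2/ds^2+\sigma\cn^2s$. Then
\[
0<\lambda_0<\sigma\langle\cn^2\rangle\approx0.161,\qquad \lambda_1\ge(\pi/2K)^2\approx0.718 .
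\]
Since $\cn^2s\approx0.457+0.497\cos(\pi s/K)$, second-order perturbation theory gives $\lambda_0\approx0.156$. Theorem 2 has three consequences, derived in Sec.~III\,E.

\textit{Cubic nonlinearity only.} For $\epsilon=0$,
\begin{equation}
\cosh(2K\Gamma)=\sqrt2\cosh\left(\frac\pi4\sqrt{8\sigma-1}\right),\qquad \nu\Gamma\approx1.35\sqrt b .
\label{closed}
\end{equation}
Hence $T\propto b^{-1/2}\ln(\sqrt b/\delta)$, and there is no threshold.

\textit{Threshold.} For $\epsilon<0$, define
\begin{equation}
b_c=\gamma|\epsilon|/\lambda_0\approx10.7\,|\epsilon| .
\label{bc}
\end{equation}
Part (ii) applies for all $b>b_c$, and part (i) for $\gamma|\epsilon|/\lambda_1<b<b_c$. For still weaker drives, part (i) applies except in the spectral gaps and at their edges. The gaps are windows of parametric resonance, inside which part (ii) applies. The $n$th gap lies within $0\le\gamma|\epsilon|/b-(n\pi/2K)^2\le\sigma$.

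\textit{Splitting time.} For $\epsilon\ge0$, and for $\epsilon<0$ with $b>b_c$,
\begin{equation}
q+\lambda_0\le\Gamma^2\le q+\sigma\langle\cn^2\rangle .
\label{bounds}
\end{equation}
The two bounds are close, and the lower one turns Eq.~(\ref{T}) into
\begin{equation}
T\approx\frac{\ln(\nu/\delta)}{\sqrt{1.8\,b+19.3\,\epsilon}} .
\label{law}
\end{equation}

This formula accounts for the trends reported in Ref.~\cite{YKM}. Its local exponent is
\[
p=\frac{d\ln T}{d\ln b}\approx-\frac{b}{2(b+10.7\,\epsilon)}+\frac1{2\ln(\nu/\delta)} .
\]
For $\epsilon=0$, $p$ is slightly above $-1/2$, as observed. For $\epsilon>0$, $|p|$ is smaller, and the growth rate saturates as $b/\epsilon\to0$. For $\epsilon<0$, $|p|$ grows without bound as $b$ decreases to $b_c$. The large fitted exponents are thus the expected sign of a nearby threshold. A closer comparison would require the amplitude $A$ and the noise level of those simulations.

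\subsection{The detuned drive}

Let $\beta=0$ and $\epsilon\le0$. We show in Sec.~III\,E that $|D|<1$ whenever
\begin{equation}
(\omega-4)^2>\nu^2(2+4\sigma+4|q|)\approx40\,b+77\,|\epsilon| .
\label{detuned}
\end{equation}
For $\epsilon=0$, the splitting resonance therefore has a width of order $\sqrt b$. Outside it the pendulum rotates, $\langle\cos\chi_0\rangle$ is negative, and the drive itself binds the solitons.

Two published numbers provide checks of the constant $R_0$. At resonance, the initial rate of energy absorption is $64R_0b\approx23.2\,b$, the value found in Ref.~\cite{YKM}. Far from resonance, the minimum central amplitude $\eta_1-\eta_2$ beats with the full swing $32R_0b/|\omega-4|$. For $b=5\times10^{-5}$ this is $5.8\times10^{-4}/|\omega-4|$, while the beats simulated in Ref.~\cite{SM} were fitted by $6\times10^{-4}/|\omega-4|$.

\section{Analytical derivations}

\subsection{The sum rule}

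For the cubic NLSE,
\[
\rho_t+j_x=0,\qquad j_t+\Pi_x=0,\qquad \Pi=|\phi_x|^2-\tfrac12\rho^2-\tfrac14\rho_{xx},
\]
and $\rho|\phi_x|^2=j^2+\rho_x^2/4$. Write
\[
\mathcal A=\int|\phi_{xx}|^2dx,\quad \mathcal B=\int\rho_x^2dx,\quad \mathcal C=\int\rho^3dx,\quad \mathcal J=\int j^2dx .
\]
We use three relations among these quantities.

The first is the trace formula \cite{FT} for the conserved integral of $|\phi_{xx}|^2+2\rho^3-\rho_x^2-6\rho|\phi_x|^2$:
\begin{equation}
\mathcal A-6\mathcal J-\tfrac52\mathcal B+2\mathcal C=\tfrac25\textstyle\sum_k\eta_k^5 .
\label{r1}
\end{equation}

The second is a virial identity. With $\mathcal K=\int x\rho_x|\phi_x|^2dx$, integration by parts gives
\begin{align*}
\frac d{dt}\int x\,\mathrm{Im}(\phi_x^*\phi_{xx})dx&=\mathcal A-\mathrm{Re}\int(\rho\phi^*)_x(2x\phi_{xx}+\phi_x)dx=\mathcal A+3\mathcal K,\\
\frac d{dt}\int x\rho j\,dx&=\int\left[(x\rho)_x\Pi-xjj_x\right]dx=\tfrac32\mathcal J+\tfrac58\mathcal B-\tfrac13\mathcal C+\mathcal K .
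\end{align*}
Eliminating $\mathcal K$, we obtain
\begin{equation}
\frac d{dt}\int x\left[\mathrm{Im}(\phi_x^*\phi_{xx})-3\rho j\right]dx=\mathcal A-\tfrac92\mathcal J-\tfrac{15}8\mathcal B+\mathcal C .
\label{r2}
\end{equation}

The third is the one-dimensional interaction Morawetz identity \cite{PV},
\begin{equation}
\frac d{dt}\int j(x)\int_{-\infty}^x\rho(z)\,dz\,dx=\int(\rho\Pi-j^2)dx=\tfrac12(\mathcal B-\mathcal C).
\label{r3}
\end{equation}

A bound state is quasiperiodic in time and uniformly exponentially localized. The left-hand sides of Eqs.~(\ref{r2}) and (\ref{r3}) therefore average to zero. Equation (\ref{r3}) gives $\langle\mathcal B\rangle=\langle\mathcal C\rangle$. Subtracting Eq.~(\ref{r2}) from Eq.~(\ref{r1}) then gives $\frac38\langle\mathcal C\rangle-\frac32\langle\mathcal J\rangle=\frac25\sum\eta_k^5$, which is Eq.~(\ref{sum}).

If $\langle\mathcal J\rangle=0$, quasiperiodicity implies $j\equiv0$. Then $\rho$ is stationary and the phase of $\phi$ is locally independent of $x$. The equation and analyticity make $\phi$ a localized standing wave, so $N=1$. This proves Theorem 1.

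\subsection{The interaction potentials}

Put $r=y-\sqrt{y^2-1}$. Since $y\ge5/3$, we have $0<r\le1/3$ and
\begin{equation}
\ln(y+\cos\theta)=-\ln2r+2\sum_{n\ge1}\frac{(-1)^{n+1}}{n}r^n\cos n\theta ,\qquad \dot\theta=4 .
\label{fourier}
\end{equation}
The ordinary virial identity reads $\int\rho^2dx=(d/dt)^2\int x^2\rho\,dx-4E_0$, where $E_0=-28/3$ is the energy. By Eqs.~(\ref{rho}) and (\ref{fourier}), the coefficient of $\cos\theta$ in $\int x^2\rho\,dx$ is $4R$. Hence
\[
\int\rho^2dx=\tfrac{112}3-64R(X)\cos\theta+\text{higher harmonics}.
\]
Next, $j=-\partial_x\partial_t\ln(y+\cos\theta)$, so Parseval's formula gives
\[
\langle j^2\rangle=32r_x^2\sum_{n\ge1}n^2r^{2n-2}=\frac{8yy_x^2}{(y^2-1)^{5/2}} .
\]
An integration by parts shows that $\frac43\langle\mathcal J\rangle=V(X)$. By Theorem 1, the mean of $H_1$ over the drive phase, at fixed $\chi$ and $X$, is
\begin{equation}
\overline H_1=16bR(X)\cos\chi+\epsilon V(X)+\text{const}.
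\label{Hbar}
\end{equation}

It remains to prove monotonicity. Write $y=P(x)+S(x-d)$, with $P=\frac13\cosh4x$, $S=\frac43\cosh2x$ and $d=3X/4>0$. Both $R$ and $V$ have the form $I(d)=\int F(P(x),S(x-d))dx$, and
\[
\frac{dI}{dd}=-\int_0^\infty\left[F_S(P_+,S(z))-F_S(P_-,S(z))\right]S_z(z)\,dz,\qquad P_\pm=P(d\pm z).
\]
Here $P_+>P_->0$ and $P_+\ge S(z)/4$. It suffices to show that the bracket is positive. For $R$ this follows from the convexity of $r$ as a function of $y$.

For $V$, expand $(y^2-1)^{-3/2}$ in the powers $y^{-n}$, $n=3,5,\dots$, whose coefficients are positive. For the term $F=(16P+4S)y^{-n}$, put $G_n=-F_S$. Then
\[
G_n=4(n-1)y^{-n}+12nPy^{-n-1},\qquad \partial_PG_n=4ny^{-n-2}\left[(4-n)y-3(n+1)P\right].
\]
For $n\ge5$, $G_n$ decreases in $P$. The function $G_3$ increases for $P<S/11$ and decreases afterwards, and
\[
G_3\big|_{P=S/4}=\tfrac{4864}{625}S^{-3}<8S^{-3}=G_3\big|_{P=0}.
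\]
Thus $G_n(P_+)<G_n(P_-)$ for all $n$, as required. At $d=0$ we have $P\ge S/4$ everywhere, so $F_{PS}>0$ for both $R$ and $V$. The second derivative of $I$, which equals $-\int F_{PS}P_xS_x\,dx$, is then negative. This proves $\sigma,\gamma>0$.

\subsection{Reduction to the slow system}

Let $\mathbf p=(\eta_k,v_k,x_k,\theta_k)_{k=1,2}$, and let $\|\cdot\|$ be the $H^1$ norm. We use two known results.

(a) \textit{B\"{a}cklund coordinates} \cite{KT} (see also Ref.~\cite{CP}). Removing both solitons from $\phi$ by B\"{a}cklund transformations leaves a field $w$. Near any compact set of 2-solitons, the map $\phi\mapsto(\mathbf p,w)$ is a smooth diffeomorphism in $H^1$, and the 2-solitons correspond to $w=0$. If $\phi$ solves the cubic NLSE, so does $w$, while $\mathbf p$ obeys Eq.~(\ref{free}).

(b) \textit{Canonical variables} \cite{FT,KN}. The functionals $2\eta_k$ and $2\eta_kv_k$ generate the shifts of $\theta_k$ and $x_k$. At $w=0$, the perturbation therefore gives exactly
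\begin{equation}
\frac{d(2\eta_k)}{dt}=\frac{\partial H_1}{\partial\theta_k},\qquad \frac{d(2\eta_kv_k)}{dt}=-\frac{\partial H_1}{\partial x_k}.
\label{can}
\end{equation}

The perturbation in Eq.~(\ref{nls}) is $b$ times a smooth vector field on $H^1$. In the coordinates (a), Eq.~(\ref{nls}) is thus equivalent to
\begin{equation}
\dot{\mathbf p}=\dot{\mathbf p}_{\rm free}+b\,\mathcal G(\mathbf p,w,\alpha),\qquad iw_t+\tfrac12w_{xx}+|w|^2w=b\,\mathcal N(\mathbf p,w,\alpha).
\label{exact}
\end{equation}
Here $\dot{\mathbf p}_{\rm free}$ is given by Eq.~(\ref{free}), $\alpha=\omega t+\beta$, and the second equation is understood in Duhamel's form. The maps $\mathcal G$ and $\mathcal N$ are periodic in $\alpha$. They and their first two derivatives are bounded for $\mathbf p$ in a compact set and $w$ small.

The system is covariant under reflection. Indeed, if $(\Psi_1,\Psi_2)$ solves the Zakharov--Shabat problem for $\phi(x)$, then $(\Psi_2^*(-x),\Psi_1^*(-x))$ solves it for $\phi(-x)$, with the sign of $v$ reversed. This exchanges the Jost functions and reflects the B\"{a}cklund increment, which is proportional to $\Psi_1\Psi_2^*/|\Psi|^2$. So the reflection sends $(x_k,v_k,w(x))$ to $(-x_k,-v_k,w(-x))$ and leaves $\eta_k$, $\theta_k$ unchanged.

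By a translation and a Galilean boost of size $O(\delta)$, we arrange that $3x_1+x_2=3v_1+v_2=0$ at $t=0$. Define
\begin{gather*}
a=\delta/\nu=O(\nu^{1/6}),\qquad u_k=v_k/\nu,\qquad W=\left[\tfrac12(\eta_1^2-\eta_2^2)-\omega\right]/\nu,\\
w^-(x)=w(x)-w(-x),\qquad M(s)=a+\max_{[0,s]}\textstyle\sum_k(|x_k|+|u_k|).
\end{gather*}
The estimates below hold as long as $M$ and $|W|$ stay below a fixed constant and $s\le c_0\nu^{-1/3}$, with $c_0$ small enough.

\textit{Radiation.} Duhamel's formula gives $\|w(s)\|\le C\delta+C\int_0^s(\nu+\nu^{-1}\|w\|^3)$. Since $\nu s^3\le c_0^3$, a continuity argument applies. Using also $\dot\eta_k=O(b)$, we get
\begin{equation}
\|w\|+|\eta_1-3|+|\eta_2-1|\le C\nu(1+s).
\label{rad}
\end{equation}
Subtracting the reflected equation for $w$ from the original one gives
\[
\|w^-(s)\|\le C\delta+C\int_0^s\left[\left(\nu^{-1}\|w\|^2+\nu\right)\|w^-\|+\nu M\right].
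\]
By Eq.~(\ref{rad}), the coefficient of $\|w^-\|$ has a bounded integral. Gronwall's inequality then yields
\begin{equation}
\|w^-\|\le C\nu(1+s)M .
\label{odd}
\end{equation}

\textit{Soliton parameters.} In $\mathcal G$ we set $(\eta_1,\eta_2)=(3,1)$, $v_k=0$ and $w=0$. By Eq.~(\ref{rad}), this changes $\mathcal G$ by $O(\nu(1+s))$.

The components that drive $x_k$ and $v_k$ are odd under reflection, and for them the error is smaller. Setting $v_k$ and $w^-$ to zero changes them by $O(\nu(1+s)M)$, according to Eq.~(\ref{odd}). What remains vanishes at $x_1=x_2=0$. By the bound on second derivatives, the remaining substitutions also cost only $O(\nu(1+s)M)$. In particular,
\[
\chi'=W+O(\nu),\qquad x_k'=u_k+O(\nu M).
\]

\textit{Averaging.} Up to these errors, $W'$ and $u_k'$ are given by Eq.~(\ref{can}). They are smooth functions of $(\chi,X,\alpha)$, periodic in $\alpha$, and $\alpha'=\omega/\nu$. From each of $W$ and $u_k$, subtract $\nu/\omega$ times the $\alpha$-primitive of the oscillating part of its derivative. We keep the same names for the corrected variables.

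The correction to $W$ is $O(\nu)$. The correction to $u_k$ is $O(\nu|X|)$, because the forces vanish at $X=0$. The new error terms are $O(\nu)$ and $O(\nu M)$, respectively. The oscillating parts cancel, and $H_1$ is replaced by $\overline H_1$. With $U=u_1-u_2$, Eq.~(\ref{Hbar}) gives
\begin{equation}
\begin{aligned}
\chi'&=W+O(\nu), & W'&=-\frac R{R_0}\sin\chi+O(\nu(1+s)),\\
X'&=U+O(\nu M), & U'&=-\frac{R_X\cos\chi}{3R_0}-\frac{\kappa V_X}{48R_0}+O(\nu(1+s)M).
\end{aligned}
\label{red}
\end{equation}
This is Eq.~(\ref{slow}) with error bounds.

The mean force on the center of mass vanishes. Hence $3x_1+x_2$ and $3u_1+u_2$ are $O(\nu(1+s)^3M)$. For small $c_0$ this implies
\begin{equation}
M\le C\Big[a+\max_{[0,s]}(|X|+|U|)\Big].
\label{M}
\end{equation}
The initial values are $\chi=\pi/2-\beta+O(\delta)$, $W=\Delta+O(a+\nu)$, and $(X,U)=a[(0,\ell(\psi))+o(1)]$.

\subsection{Proof of Theorem 2}

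Near the orbit $\chi_0$, use the pendulum energy $e=W^2/2-\cos\chi$ and the pendulum phase as coordinates. Let $e_0$ be the energy of $\chi_0$. Since $|D|\ne1$, the Floquet multipliers are simple. There is therefore a real Floquet matrix $\Phi$, smooth in both coordinates and bounded together with its inverse, that reduces Eq.~(\ref{lame}) on each nearby orbit to a system with a constant matrix $\Lambda(e)$. This matrix is antisymmetric if $|D|<1$, and equals $\mathrm{diag}(\Gamma(e),-\Gamma(e))$ if $|D|>1$.

Put $(X,U)=\Phi Y$. Since $R$ and $V$ are even, Eq.~(\ref{red}) becomes
\begin{equation}
e'=O\big(|Y|^2+\nu(1+s)\big),\qquad Y'=\Lambda(e)Y+O\big(|Y|^3+\nu(1+s)M\big),
\label{Y}
\end{equation}
with $M\le C(a+\max|Y|)$ by Eq.~(\ref{M}).

\textit{Part} (i). As long as $|Y|\le C_1a$, Eq.~(\ref{Y}) gives
\[
|Y(s)|\le|Y(0)|+Ca\left[a^2s+\nu(1+s)^2\right],\qquad |e-e_0|\le C\left[a+a^2s+\nu(1+s)^2\right].
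\]
For $s\le c_0\nu^{-1/3}$ we have $a^2s=O(c_0)$ and $\nu s^2\to0$. Choose $C_1$ large and then $c_0$ small. The bound on $Y$ then improves itself, and $e$ stays near $e_0$. So the bound holds up to $t=c_0\nu^{-4/3}$. Together with Eqs.~(\ref{rad}) and (\ref{M}), this proves (i).

\textit{Part} (ii). Write $Y=(Y_+,Y_-)$. The hypotheses on $\ell(\psi)$ and on the decaying solution give $ca\le|Y_+(0)|\le Ca$. Put $G(s)=\int_0^s\Gamma(e)$, and define $s_1$ by $a\exp G(s_1)=\varrho$, with a small fixed $\varrho$.

Suppose that $|Y|\le C_1a\exp G$ and $\Gamma(e)\ge\Gamma/2$ up to some $s\le s_1$. Then $s\le C\ln(1/a)\le Cb^{-1/7}$, so $\nu s^3\to0$. Variation of constants in Eq.~(\ref{Y}) gives
\begin{align*}
|Y_+\exp(-G)-Y_+(0)|&\le Ca\left[\varrho^2+o(1)\right],\\
|Y_-|&\le Ca\exp(-G)+Ca\exp(G)\left[\varrho^2+o(1)\right],\\
|e-e_0|&\le C\left[a+a^2\exp(2G)+\nu(1+s)^2\right].
\end{align*}
For small $\varrho$ these estimates improve the assumed bounds, which therefore hold up to $s_1$. Integrating the last one gives $G(s)=\Gamma s+O(1)$. Hence $s_1=\Gamma^{-1}\ln(1/a)+O(1)$.

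During the last period before $s_1$, $|Y_+|$ is comparable to $\varrho$, while $|Y_-|\le C\varrho^3+o(1)$. So $|X|$ exceeds some fixed $L_0>0$ during that period. Conversely, $|X|\le Ca\exp(\Gamma s)$ up to $s_1$. These two facts prove Eq.~(\ref{T}).

\textit{Part} (iii). The coefficient in Eq.~(\ref{lame}) is now nonnegative and not identically zero. Hence $D>1$, both Floquet solutions are positive, and the growing one has a positive derivative. By part (ii), and after a reflection if necessary, $X$ and $U$ are at least $c\varrho$ at $s=s_1$.

The system (\ref{slow}) conserves
\[
\mathcal H=\tfrac32U^2-\tfrac12W^2+\frac R{R_0}\cos\chi+\frac{\kappa V}{16R_0}.
\]
By Eq.~(\ref{red}), $\mathcal H(s_1)=\kappa V(0)/(16R_0)+o(1)$.

Suppose that the slow time from $s_1$ until $X=L$ were unbounded along a sequence $b\to0$. Along a subsequence, the states at $s_1$ converge. By Gronwall's inequality, the subsequent trajectories converge on bounded intervals to a solution of Eq.~(\ref{slow}). This solution starts with $X>0$ and $X'>0$, and satisfies
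\begin{equation}
\tfrac32X'^2=\tfrac12\chi'^2-\frac{R(X)}{R_0}\cos\chi+\frac{\kappa[V(0)-V(X)]}{16R_0}.
\label{E}
\end{equation}
We obtain a contradiction by showing that $X\to\infty$.

At a first zero of $X'$ we would have $X''\le0$. There Eq.~(\ref{E}) gives $\cos\chi\ge0$, so Eq.~(\ref{slow}) and the monotonicity of $R$ and $V$ give $X''\ge0$. Hence $X''=0$, which forces $\kappa=0$, $\cos\chi=0$ and $\chi'=0$. But then $(\cos\chi)''=R/R_0>0$. So $X''>0$, and therefore $X'<0$, just before the zero, which is impossible. Thus $X$ increases for all time.

Suppose that $X$ had a finite limit. Since $X''$ is bounded, $X'\to0$. By Eq.~(\ref{E}), $\chi'$ is bounded, so $X''$ is uniformly continuous and also tends to zero. Equation (\ref{slow}) then shows that $\cos\chi$ has a nonpositive limit. By Eq.~(\ref{E}), this limit is zero and $\chi'\to0$. But then $\chi''$ tends to a nonzero constant, which is impossible. This completes the proof.

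\subsection{The Lam\'{e} equation}

We use the standard band theory of Hill's equation \cite{MW}. At exact resonance, $|D|<1$ when $-q$ lies inside a band of $-d^2/ds^2+\sigma\cn^2s$. Likewise, $|D|>1$ when $-q$ lies below $\lambda_0$ or inside a gap. This gives Eq.~(\ref{bc}). The bounds on $\lambda_0$, $\lambda_1$ and the gaps follow from the min-max principle and $0\le\cn^2\le1$.

The condition on the decaying solution holds automatically here. The coefficient in Eq.~(\ref{lame}) is even in $s$, so a solution vanishing at $s=0$ is odd. It cannot decay in one direction and grow in the other.

Equation (\ref{closed}) is an instance of Yoshida's monodromy formula \cite{Yoshida}. For $q=0$, the variable $z=\cn^4s$ turns Eq.~(\ref{lame}) into
\[
z(1-z)f_{zz}+\left(\tfrac34-\tfrac54z\right)f_z-\tfrac\sigma8f=0 .
\]
With $\mu_\pm=(1\pm\sqrt{1-8\sigma})/8$, the even and odd solutions about a zero of $\cn$ are
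\[
f_1={}_2F_1(\mu_+,\mu_-;\tfrac34;z),\qquad f_2=z^{1/4}\,{}_2F_1(\mu_++\tfrac14,\mu_-+\tfrac14;\tfrac54;z).
\]
For an even coefficient, $D=(f_1f_2'+f_1'f_2)/(f_1f_2'-f_1'f_2)$ at the half period, where $z=1$. Gauss's connection formula gives $D=\sqrt2\cos\pi(\mu_+-\mu_-)$, which is Eq.~(\ref{closed}).

To prove Eq.~(\ref{bounds}), let $g$ be the logarithmic derivative of the positive growing solution. It is periodic, with $\langle g\rangle=\Gamma$ and $g'+g^2=q+\sigma\cn^2$. The upper bound follows from $\langle g\rangle^2\le\langle g^2\rangle$.

Let $g_0$ be the logarithmic derivative of the periodic ground state. Then $h=g-g_0$ satisfies $h'+2g_0h+h^2=q+\lambda_0>0$. A periodic function cannot cross zero only upwards, and $\langle h\rangle=\Gamma>0$, so $h>0$. Dividing by $h$ and averaging gives $\Gamma=(q+\lambda_0)\langle1/h\rangle\ge(q+\lambda_0)/\Gamma$. This is the lower bound.

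Finally, let $\beta=0$, $q\le0$ and $\Delta^2>2$. Then $\chi_0'^2=\Delta^2+2\cos\chi_0$, and the pendulum rotates with $\mathcal T\le2\pi/\sqrt{\Delta^2-2}$. It moves more slowly where $\cos\chi_0<0$, so $\langle\cos\chi_0\rangle<0$. The lowest periodic eigenvalue of $-d^2/ds^2+q+\sigma\cos\chi_0$ is therefore negative. The lowest antiperiodic eigenvalue is at least $(\pi/\mathcal T)^2-\sigma-|q|$, which is positive under condition (\ref{detuned}). So zero lies inside the first band, and $|D|<1$.

\section{Conclusions}

We have shown that the splitting of a weakly driven 2-soliton is a Floquet instability of the distance between its constituents. The splitting time is given by Eq.~(\ref{T}), which replaces the empirical power laws. Quintic self-focusing suppresses the main instability below the threshold (\ref{bc}), and a drive detuned as in Eq.~(\ref{detuned}) binds the solitons by itself. The sum rule (\ref{sum}) fixes the sign of the first-order binding energy for bound states of every order.

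Several questions remain open. Stabilization is proved up to times of order $b^{-2/3}$, and radiation is expected to limit the lifetime eventually. Complete splitting is proved for $\beta=0$, exact resonance and $\epsilon\ge0$. In the other unstable cases we prove growth to a fixed separation, after which recapture is not excluded. For $N\ge3$ we have obtained the binding energy but not the driven dynamics, in which several resonant phases interact.

\end{document}
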